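\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\title{Homology of $\Delta$-groupoids and Pachner moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Kashaev conjectured that the homology of the $\Delta$-groupoid of an ideal triangulation is unchanged by $2$--$3$ Pachner moves. We show that this fails for every compact orientable three-manifold with non-empty boundary containing no spheres: one move can add an arbitrary finitely generated graded group concentrated in degrees at least three. For cusped hyperbolic manifolds, we determine exactly which homology groups arise from essential triangulations. The conjecture is also false for geometric triangulations of hyperbolic knot complements.
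\end{abstract}
\maketitle

\section{Introduction}
Products in a groupoid are read from left to right, and $i$ denotes inversion. The following notion is due to Kashaev \cite{K}.

\begin{definition}\label{def:delta}
Suppose that a groupoid $G$ is generated by a subset $H=i(H)$, and that $j$ is an involution of $H$ for which $iji$ and $jij$ are the same map $k$. These data form a \emph{$\Delta$-groupoid} if, whenever $x,y\in H$ and $xy$ is defined,
\begin{itemize}
\item[(a)] the product $k(x)j(y)$ is defined;
\item[(b)] if $xy\in H$, then $k(x)j(y)\in H$ and $k(xy)=k(k(x)j(y))k(y)$.
\end{itemize}
Morphisms must respect $H$ and $j$. One calls $G$ \emph{finite} if $H$ is finite.
\end{definition}

\begin{example}
Regard an ordered triangle $(012)$ as an arrow from its edge $01$ to its edge $02$. Then $i,j,k$ are the transpositions $(12),(01),(02)$. Condition (b) says that three faces of a tetrahedron which fit together around a vertex produce the fourth face.
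\end{example}

In this way an ideal triangulation $T$ presents a $\Delta$-groupoid $G_T$, with triangles as generators and tetrahedra as relations. Kashaev defined integral homology groups $H_*(G)$ and conjectured that $H_*(G_T)\simeq H_*(G_{T'})$ whenever $T$ and $T'$ differ by a $2$--$3$ move \cite[Conjecture~1]{K}. We disprove this conjecture and measure its failure.

Throughout, $M$ is a compact connected orientable three-manifold whose boundary is non-empty and contains no spheres. We write $\hat M$ for $M$ with each boundary component coned off, $\Gamma$ for $\pi_1(M)$, and $X$ for the set of boundary components of the universal cover. An ideal triangulation is \emph{essential} if every lifted edge joins two different elements of $X$.

\begin{theorem}\label{th:real}
Let $E$ be a finitely generated graded abelian group with $E_n=0$ for $n\le2$. Then $M$ has ideal triangulations $T$ and $T'$, the second obtained from the first by one $2$--$3$ move, such that
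\[
H_*(G_T)\simeq\tilde H_*(\hat M),\qquad H_*(G_{T'})\simeq\tilde H_*(\hat M)\oplus E.
\]
Both $\Delta$-groupoids are finite, and their vertex groups are the fundamental groups of the components of $\partial M$. If $X$ is infinite, as it is for every non-trivial knot, then $T$ and $T'$ can be chosen essential.
\end{theorem}

For hyperbolic manifolds this list of groups is complete.

\begin{theorem}\label{th:class}
Let the interior of $M$ be hyperbolic of finite volume. A graded group is isomorphic to $H_*(G_T)$ for some essential ideal triangulation $T$ of $M$ if and only if it has the form $\tilde H_*(\hat M)\oplus E$, with $E$ as in Theorem~\ref{th:real}.
\end{theorem}

It is stated in \cite[Section~7]{K}, without proof, that the conjecture holds for geometric triangulations of hyperbolic knot complements. This case fails too.

\begin{theorem}\label{th:geom}
For all sufficiently large $n$ not divisible by $3$, the closure of the braid $(\sigma_1\sigma_2^{-1})^n$ is a hyperbolic knot whose complement has two geometric ideal triangulations $T,T'$, related by a $2$--$3$ move, with $H_*(G_T)\not\simeq H_*(G_{T'})$.
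\end{theorem}

\begin{remark}
We know of no previous work on the conjecture beyond the examples in \cite{K}. It is noted in \cite{K2} that the rings attached to $G_T$ depend on $T$. Our plan of subdividing a triangulation and then absorbing the new vertices into the boundary follows Kalelkar, Schleimer and Segerman \cite{KSS}. The additional difficulty here is to do it without altering the homology of the $\Delta$-groupoid. Our switches are a form of the switching of $\rho$-pairs in Lins's theory of coloured graphs, see \cite{BG}. The comparison of resolutions in Section~\ref{sec:ess} is standard for malnormal subgroups, compare \cite{N}.
\end{remark}

The plan is the following. Section~\ref{sec:flag} describes a class of complexes whose $\Delta$-groupoids can be computed. Section~\ref{sec:ess} proves the necessity in Theorem~\ref{th:class}, and Section~\ref{sec:geom} proves Theorem~\ref{th:geom}. In Section~\ref{sec:mat} we construct a block that removes a vertex without changing the homology. It is used in Section~\ref{sec:real} to prove Theorem~\ref{th:real}, and with it the sufficiency in Theorem~\ref{th:class}. Section~\ref{sec:concl} treats vertex groups and the remaining questions.

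\section{$\Delta$-groupoids and locally flag complexes}\label{sec:flag}
\subsection{Labellings}
A \emph{complex} is a space glued from simplices by affine identifications of faces, no simplex being identified with itself by a non-trivial permutation. We assume that vertex links are connected and that each edge lies in a triangle. Maps of complexes send simplices onto simplices of the same dimension. A simplex is named by its corners, although several corners may represent the same vertex. The join is denoted by $*$.

\begin{definition}
A \emph{labelling} of a complex $K$ in a $\Delta$-groupoid $G$ is an $\mathbb S_3$-equivariant map $h$ from ordered triangles of $K$ to $H$ such that the domain of $h(012)$ depends only on the ordered edge $01$, and
\begin{equation}\label{eq:rel}
h(012)\,h(023)=h(013)
\end{equation}
for every ordered tetrahedron. We write $G_K$ for the target of a universal labelling. A map $K\to K'$ is a \emph{$\Delta$-equivalence} if pull-back is bijective on labellings in every $\Delta$-groupoid.
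\end{definition}

For a triangulation $T$, labellings are the tetrahedral morphisms $a_T\to C(G)$ of \cite[Section~6]{K}. So $G_T$ is the $\Delta$-groupoid assigned there to $T$ by the left adjoint of $C$, and we use only this universal property. Note that condition (b) may force elements of $H$ which are not labels of triangles of $T$. These cannot be omitted if $G_T$ is to be a $\Delta$-groupoid.

Two consequences of the definitions are used constantly.
\begin{itemize}
\item[(L1)] A labelling defines a morphism to $G$ from the fundamental groupoid of each link, based at its vertices. If $K$ is simplicial and the link of $v$ is simply connected, this gives an element $h_v(y,y')$ for any two neighbours $y,y'$ of $v$.
\item[(L2)] Labels of three faces satisfying \eqref{eq:rel} extend uniquely to the tetrahedron, by $h(213)=k(h(012))\,j(h(023))$. In particular, a labelling of a tetrahedron is determined by any two faces.
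\end{itemize}

\subsection{Models}
A simplicial complex is \emph{flag} if every clique spans a simplex. We call a complex \emph{locally flag} if the universal cover of each vertex link is a flag simplicial complex.

\begin{proposition}\label{pr:flag}
If $K$ is locally flag, then $G_K$ is the disjoint union of the fundamental groupoids of its links, $H$ is the set of its ordered triangles, and $H_*(G_K)\simeq\tilde H_*(K)$.
\end{proposition}
\begin{proof}
The objects of this union are the ordered edges of $K$. An ordered triangle $(012)$ gives an oriented edge in the link of $0$. Different ordered triangles give different morphisms, because the universal covers of the links are simplicial. Thus $j$ is well defined by the transposition $(01)$, and (a) holds. A relation $xy=z$ in $H$ lifts to a $3$-cycle in the universal cover of a link, so it comes from a unique ordered tetrahedron. The other corners of that tetrahedron give (b). By (L1), the tautological labelling is universal.

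The chain complex of \cite[Section~7]{K} has one generator in degree $-1$, the components in degree $0$, and the objects in degree $1$. In degree $n\ge2$ it has the sequences $(x_1,\dots,x_{n-1})$ with all products $x_r\cdots x_s$ in $H$. One then imposes that permutations act by their signs. In our case such a sequence is an ordered clique in the universal cover of a link, up to deck transformations. Hence it is an ordered $n$-simplex of $K$, with $x_r=(0,r,r+1)$. The face maps and permutations of \cite{K} become the usual ones. For example, the entries of $\partial_0$ are
\[
ij(0,1,r+1)\,j(0,1,r+2)=(1,r+1,r+2).
\]
We obtain the augmented oriented chain complex of $K$.
\end{proof}

\begin{definition}
A \emph{model} of a triangulation $T$ is a locally flag complex $K$ with a $\Delta$-equivalence $T\to K$ which is bijective on vertices, and such that corresponding links have isomorphic fundamental groups.
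\end{definition}

A model gives $G_T\simeq G_K$ and $H_*(G_T)\simeq\tilde H_*(K)$.

\begin{example}\label{ex:double}
Let $B$ be a flag triangulated $3$-ball with all vertices on its boundary. Suppose that $B$ can be dismantled by repeatedly removing a tetrahedron with at least two free faces. By (L2), any labelling of the double of $B$ agrees on the two halves. So $B$ is a model of its double, which is a triangulation of $S^3$. All balls doubled below are of this kind: one removes the tetrahedra of each join row by row.
\end{example}

\subsection{Amalgams}
Let $\beta$ be a finite contractible simplicial complex with contractible vertex links. A map from $\beta$ to a locally flag complex is \emph{full} if each vertex link of $\beta$ lifts isomorphically onto an induced subcomplex of the universal cover of the corresponding link. A map from a simplex is always full.

\begin{lemma}\label{lem:amal}
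Let $K,Q$ be locally flag, the links of $Q$ being simply connected. Let $f\colon\beta\to K$ and $g\colon\beta\to Q$ be full, with $g$ injective off the vertices. Suppose that joining $f(v)$ to $g(v)$, for each vertex $v$ of $\beta$, gives a forest on the vertices of $K\sqcup Q$. Then $K\cup_\beta Q$ is locally flag, and
\[
\tilde H_*(K\cup_\beta Q)\simeq\tilde H_*(K)\oplus\tilde H_*(Q).
\]
The fundamental group of each link is the free product of those of the links of $K$ which it contains. Full maps to $K$ or $Q$ remain full.
\end{lemma}
\begin{proof}
Each link of the amalgam is a tree of links of $K$ and $Q$, glued along contractible links of $\beta$. Its universal cover is therefore a tree of flag complexes glued along induced subcomplexes. Such a union is flag, and each piece is induced in it. The hypotheses also make $C_*(\beta)\to C_*(K)\oplus C_*(Q)$ injective, with cokernel $C_*(K\cup_\beta Q)$. The Mayer--Vietoris sequence gives the homology.
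\end{proof}

\section{$\Delta$-groupoids and essential triangulations}\label{sec:ess}

\begin{proposition}\label{pr:ess}
Let $M$ be aspherical with incompressible boundary, and suppose that no non-trivial element of $\Gamma$ fixes two points of $X$. Then every essential ideal triangulation $T$ has a model, and
\[
H_*(G_T)\simeq\tilde H_*(\hat M)\oplus E,\qquad E_n=0\ \text{ for } n\le2.
\]
If the interior of $M$ is hyperbolic of finite volume, the model is finite.
\end{proposition}
\begin{proof}
The lifted triangulation $\tilde T$ is a $\Gamma$-complex with vertex set $X$. Its links are simply connected and each of its simplices has distinct vertices. In any complex with these properties $\Gamma$ acts freely on simplices of positive dimension, since $\Gamma$ is torsion free and a power of a stabilizing element fixes two vertices. Consider the following operations, performed $\Gamma$-equivariantly.
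\begin{enumerate}
\item Identify two triangles having two common edges, and hence their third edges.
\item If three triangles form an unfilled $3$-cycle in a link, attach a tetrahedron to them, with a new fourth face.
\item Identify two tetrahedra with the same faces.
\end{enumerate}
Each operation keeps the links simply connected. By (L1) and (L2), it induces a $\Delta$-equivalence of the quotients by $\Gamma$. It is also surjective on the homology of the quotients in degrees at most two. This is clear for (2) and (3). For (1), the kernel of the chain map is spanned by the difference of the two triangles and its boundary, so it has no homology in degrees at most one.

Carry out these operations in a sequence in which every applicable one is eventually performed, and take the direct limit. There the links are simplicial and all their $3$-cycles are filled. By the same properties at the other vertices, a larger clique in a link spans the $3$-skeleton of a simplex. Fill in all these simplices, once each. We obtain a $\Gamma$-complex $K$ with flag links, and $K/\Gamma$ is a model of $T$. The map $H_n(\hat M)\to H_n(K/\Gamma)$ is onto for $n\le2$.

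Let $S$ be the simplex with vertex set $X$. There are equivariant maps $\tilde T\to K\to S$. Both $\tilde T$ and $S$ are contractible, so their chain groups of positive degree are free $\Z\Gamma$-resolutions of the kernel of $\Z X\to\Z$. Therefore $\hat M=\tilde T/\Gamma\to S/\Gamma$ is a homology isomorphism. It follows that $H_*(\hat M)\to H_*(K/\Gamma)$ is split injective.

In the hyperbolic case, choose disjoint equivariant horoballs. The edges of $K$ all come from $\tilde T$, so they join horoballs at bounded distance. Put one end of an edge at $\infty$. The horoballs adjacent to both ends then have Euclidean diameters bounded above and below, and centres in a bounded disc. Hence they are finite in number. The edges form finitely many orbits, and a simplex of $K$ is determined by its edges. So $K/\Gamma$ is finite.
\end{proof}

This proves the necessity in Theorem~\ref{th:class}.

\begin{remark}\label{rm:closure}
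If $T$ is geometric, edges are determined by their ends, and $K$ is a simplicial complex on $X$. It is the smallest one containing $\tilde T$ that contains a tetrahedron whenever it contains three of its faces, and a higher simplex whenever it contains all its triangles. We call it the \emph{closure} of $\tilde T$.
\end{remark}

\section{Geometric triangulations of knot complements}\label{sec:geom}
In this section we prove Theorem~\ref{th:geom}.

\subsection{Two antiprisms}
The closure of $(\sigma_1\sigma_2^{-1})^n$ has an alternating diagram whose graph is that of the $n$-gonal antiprism. It is a knot when $3\nmid n$. By \cite{Me}, its complement consists of two ideal antiprisms. Corresponding faces are glued by a rotation through one edge. Each edge of the complement comes from two edges of each antiprism, which are opposite at a vertex.

The geometry of this decomposition is known \cite{SW}, \cite[Section~6.2]{TT}, and we recall it for $n>3$. Let $\Pi$ be the antiprism with regular faces inscribed in the unit sphere of the Klein model. Take horoballs equidistant from its centre. All edges have the same truncated length, so the gluings are isometries respecting the horoballs. The section at a vertex is an isosceles trapezoid with sides proportional to $1,1,1,2\cos(\pi/n)$. Thus the dihedral angle is $\alpha$ along the two $n$-gons and $\pi-\alpha$ along the other edges, where
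\[
\cos\alpha=\cos(\pi/n)-\tfrac12>0.
\]
The angles around each edge of the complement add up to $2\pi$, so two copies of $\Pi$ give the complete structure.

\subsection{A triangulation of the antiprism}
The vertices of $\Pi$ lie on two horizontal circles of equal radius, and we specify them by their polar angles. Choose eight vertices near the following positions:
\[
\begin{array}{lllll}
\text{top:}& a'=0^\circ,& b=150^\circ,& a=170^\circ,& c=210^\circ;\\
\text{bottom:}& d'=0^\circ,& c'=30^\circ,& d=90^\circ,& b'=330^\circ.
\end{array}
\]
All conditions below are open, so they persist for the actual vertices when $n$ is large.

We triangulate their convex hull by the Cayley trick \cite{DRS}. Assign heights $\eta(v)$ to the vertices. For $\xi\in\mathbb R^2$, take the top vertices maximizing $\langle v,\xi\rangle-\eta(v)$ together with the bottom vertices maximizing it. These sets span the cells of a regular subdivision. The maximizing vertex of each circle divides the plane into regions separated by a tree. Two consecutive vertices are separated by a ray pointing towards the middle of the arc between them. Choose the heights so that the two trees are as follows:
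\[
\begin{array}{c|c|ll}
\text{node}&\text{regions}&\multicolumn{2}{c}{\text{rays from the node}}\\ \hline
(0,0)&a,b,c& ab:160^\circ& ac:190^\circ\\
(1,0)&a',b,c& a'b:75^\circ& a'c:285^\circ\\ \hline
(-2,0)&d,b',c'& c'd:60^\circ& b'd:210^\circ\\
(-1,0)&d',b',c'& c'd':15^\circ& b'd':345^\circ
\end{array}
\]
The top nodes lie in the region of $d'$, and the bottom nodes in that of $a$. In the upper half-plane each top ray crosses each bottom ray. In the lower half-plane the same holds, except for the pair $a'c$, $b'd$. The four nodes and seven crossings give eleven tetrahedra. They are the facets of the $3$-sphere
\[
\{b,b'\}*O,\qquad O=\{a,a'\}*\{c,c'\}*\{d,d'\},
\]
other than
\begin{equation}\label{eq:missing}
abcd,\quad a'bcd,\quad a'b'cd,\quad a'b'c'd,\quad a'b'c'd'.
\end{equation}

The segment $bb'$ crosses the interior of the triangle $acd'$. Indeed, the horizontal vectors $a-b$, $b'-d'$, $c-b$ have directions $250^\circ$, $255^\circ$, $270^\circ$, so $s(b'-d')=(1-s)(m-b)$ for some $0<s<1$ and some $m$ inside the segment $ac$. Hence the tetrahedra $abcd'$ and $ab'cd'$ admit a geometric $2$--$3$ move, which creates the edge $bb'$.

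Add the remaining vertices of $\Pi$ one at a time, coning each to the boundary triangles it sees. Let $N(v)$ be the arc of outer normals at $v$ to the current top or bottom polygon. The lateral facets seen by a new vertex $v$, like those containing an old vertex $v$, have horizontal normals in $N(v)$. So a new vertex $v$ is joined to both $b$ and $b'$ only if $N(v)$ meets both $N(b)$ and $N(b')$.

Initially $N(b)=[75^\circ,160^\circ]$. Add first a bottom vertex at $260^\circ$. Its arc $[175^\circ,295^\circ]$ misses $N(b)$, and afterwards $N(b')=[295^\circ,345^\circ]$. The gaps between $N(b)$ and $N(b')$ now have lengths $135^\circ$ and $90^\circ$, while every later vertex has an arc of length at most $85^\circ$. Thus the only common neighbours of $b$ and $b'$ in $\Pi$ are the six vertices of $O$.

Every triangulation of a convex polygon is regular. Generic heights therefore give a triangulation of the second antiprism that matches the first along both $n$-gons. We obtain a geometric triangulation $T$ of the knot complement. Let $T'$ be the result of the move above.

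\subsection{The two closures}
Lift the first antiprism to $\Pi\subset\mathbb H^3$. We claim that $b$ and $b'$ have no common neighbour outside $\Pi$, in either $\tilde T$ or $\tilde T'$.

The cells adjacent to $\Pi$ across its two $n$-gons are its mirror images. Their union $U$ with $\Pi$ is convex, since $2\alpha<\pi$. An edge joining two vertices of $U$ lies in one of its three cells, so a common neighbour which is a vertex of $U$ belongs to $\Pi$. Any other common neighbour lies beyond one of the triangular faces of $U$ at $b$, and beyond one of those at $b'$. As $n\to\infty$, the caps cut from the sphere by these faces shrink to $b$ and $b'$ respectively. For large $n$ they are disjoint, which proves the claim.

Let $K,K'$ be the closures of $\tilde T,\tilde T'$. Taken in the order \eqref{eq:missing}, each missing tetrahedron has three faces already present. Hence $\{b,b'\}*O\subset K$. The closure $K'$ contains $K$ and the triangle $bb'a$. If it contains $bb'v$, and $vv'$ is an edge of $O$, then it contains three faces of $bb'vv'$. So it contains all of $[b,b']*O$. We conclude that
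\[
K'=K\cup\Gamma\cdot\big([b,b']*O\big).
\]
Indeed, the right hand side satisfies the rules of Remark~\ref{rm:closure}: by the claim, a clique containing $bb'$ is a simplex of $[b,b']*O$, and simplices containing no translate of $bb'$ lie in $K$.

Modulo $\Gamma$ we have added one edge, six triangles, twelve tetrahedra and eight $4$-simplices. Therefore
\[
\chi(K'/\Gamma)=\chi(K/\Gamma)-1+6-12+8=\chi(K/\Gamma)+1.
\]
Both complexes are finite, so their homology groups differ. By Proposition~\ref{pr:flag}, Theorem~\ref{th:geom} is proved.

\section{Removal of material vertices}\label{sec:mat}
From now on, a \emph{triangulation} of $M$, or of $S^3$, is an ideal triangulation of that manifold with finitely many open balls removed. The vertices corresponding to the balls are \emph{material}, and the others are \emph{ideal}.

\subsection{Switches}
To \emph{switch} two triangles, given an affine identification between them, is to unglue both and to reglue the four faces crosswise.

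\begin{lemma}\label{lem:switch}
Let $T$ triangulate $M$ or $S^3$. Consider one of the following situations.
\begin{itemize}
\item[(i)] The triangle $t\subset T$ has three distinct edges, and $t'$ is a triangle with three distinct vertices in another triangulation $\Sigma$ of $S^3$.
\item[(ii)] The triangles $t=abz$ and $t'=abz'$ of $T$ share the edge $ab$, and their five edges are distinct. The vertices $z,z'$ are distinct and one of them is material. We use the switch that splits $ab$ in two.
\end{itemize}
Switching $t$ and $t'$ gives a triangulation of the same manifold as $T$, in which their corresponding vertices are merged. Its labellings are the labellings $h$ of $T\sqcup\Sigma$, respectively $T$, with $h(t)=h(t')$.
\end{lemma}
\begin{proof}
Case (i) is a connected sum. In case (ii), pass to the dual special spine \cite{Ma}. We drill along an arc in the $2$-cell dual to $ab$, from the edge dual to $t$ to the edge dual to $t'$. This cuts that cell in two. It joins the cells dual to $az$ and $az'$ by a band, and likewise those dual to $bz$ and $bz'$. All cells remain discs. The complementary regions $z$ and $z'$ are joined by a tube, and one of them is a ball, so the manifold is unchanged.

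In both cases the two new triangles have two common edges at a merged vertex. Their corners there form a closed curve along which a sphere has been summed with a link. This curve is null-homotopic, so by (L1) the two triangles have equal labels. Identifying them gives the quotient of the original complex by $t=t'$.
\end{proof}

A \emph{strip} is a triangulated polygon without interior vertices whose triangles $t_1,\dots,t_n$ form a chain, consecutive ones sharing an edge. A \emph{closed strip} is an annulus formed in the same way by a cyclic chain.

\begin{lemma}\label{lem:zip}
Let $D$ be a strip, let $\Sigma$ triangulate $S^3$, and let $f\colon D\to T$ and $g\colon D\to\Sigma$ be maps. Assume that $f$ is injective off the vertices, or winds $D$ around an embedded closed strip. Assume that $g$ is injective, except possibly that the vertex of $t_n$ not in $t_{n-1}$ has the same image as one other vertex. In that case $f$ must send these two to distinct vertices, one of them material.

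Then $n$ switches give a triangulation $T\#_D\Sigma$ of the same manifold as $T$, whose labellings are the pairs of labellings of $T$ and $\Sigma$ agreeing on $D$. Only images of triangles of $D$ are reglued, and only images of its interior edges are split.
\end{lemma}
\begin{proof}
Switch $f(t_1)$ and $g(t_1)$ by Lemma~\ref{lem:switch}(i). Once $f(t_r)$ and $g(t_r)$ have been switched, $f(t_{r+1})$ and $g(t_{r+1})$ share an edge, and Lemma~\ref{lem:switch}(ii) applies to them.

In the winding case we must retain a closed strip along which to continue. A switch replaces a triangle of the closed strip by two copies, and splits at most the edge through which we entered it. Both copies contain the next edge, and one of them lies on the same half of the split edge as the preceding triangle. We keep that copy.
\end{proof}

\subsection{A block merging two vertices}
For $\ell\in\{2,6\}$, put
\[
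\beta_\ell=[w_0,w_1]*(x_0,\dots,x_\ell),\qquad
D_\ell=w_0*(x_0,\dots,x_{\ell/2})\ \cup\ w_1*(x_{\ell/2-1},\dots,x_\ell),
\]
where parentheses denote paths. Thus $\beta_2$ is a bipyramid, and $D_\ell$ is a strip in $\partial\beta_\ell$ containing all vertices. By (L2), a labelling of $\beta_\ell$ is determined by its restriction to $D_\ell$. A complex is \emph{four-coloured} if its vertices are given four colours, with different colours at the ends of each edge.

\begin{lemma}\label{lem:block}
For $\ell\in\{2,6\}$ there is a four-coloured triangulation $\Sigma_\ell$ of $S^3$ with a finite acyclic three-dimensional model $Q_\ell$ and a full map $\beta_\ell\to Q_\ell$. This map is onto on vertices, and is injective except that it identifies $x_0$ with $x_\ell$. Its restriction to $D_\ell$ lifts to $\Sigma_\ell$.
\end{lemma}

We first explain how the lemma is applied. Let $K$ be a model of $T$, and let $\beta_\ell\to K$ be full and injective off the vertices. Suppose that its restriction to $D_\ell$ lifts to $T$, and that $x_0,x_\ell$ go to distinct vertices, one of them material. By Lemmas~\ref{lem:amal} and~\ref{lem:zip},
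\begin{equation}\label{eq:graft}
T\#_{D_\ell}\Sigma_\ell\quad\text{has the model}\quad K\cup_{\beta_\ell}Q_\ell .
\end{equation}
This model has the same homology as $K$. Its vertices are those of $K$, with $x_0$ and $x_\ell$ merged.

\begin{proof}[Proof of Lemma~\ref{lem:block}]
\emph{The case $\ell=6$.} Let $A_r$ be the path $(3r,3r+1,\dots,3r+4)$. Let $I=(0,\dots,61)=A_0\cup\dots\cup A_{19}$, and let $C$ be the hexagon with vertex set $\Z/6\Z$. Define
\begin{align*}
\Omega&=[u,u']*C\ \cup\ [o_0,u]*A_0\ \cup\ [u',o_1]*A_1,\\
\Omega'&=[a,b]*I\ \cup\bigcup_{r\ \mathrm{even}}[a,o'_r]*A_r\ \cup\bigcup_{r\ \mathrm{odd}}[b,o'_r]*A_r.
\end{align*}
In $\Omega$ the numbered vertices are read modulo $6$, and in $\Omega'$ we take $0\le r\le19$. Both are balls as in Example~\ref{ex:double}. Colour the numbered vertices by their parity. Give a third colour to $a,u,o_1$ and to $o'_r$ for odd $r$, and a fourth to the remaining vertices.

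The union $Z=\bigcup_r o'_r*A_r\subset\partial\Omega'$ is a strip. Reduction modulo $6$, with $o'_r\mapsto o_{r\bmod2}$, winds it around the closed strip
\[
B=o_0*A_0\cup o_1*A_1\subset\partial\Omega.
\]
Join the doubles of $\Omega$ and $\Omega'$ along $Z$ by Lemma~\ref{lem:zip}. The edge $ab$ is not affected. In one half of the double of $\Omega'$, switch the triangles $(a,b,s)$ and $(a,b,s+8)$ for $s=6,20,31,45$. The four intervals $[s,s+8]$ are disjoint, so Lemma~\ref{lem:switch}(ii) applies each time. These switches merge the residues $0,2$, then $2,4$, then $1,3$, then $3,5$. The result is $\Sigma_6$. It has eight vertices: $a,b,u,u',o_0,o_1$ and the two parity classes.

Let $\bar\Omega'$ be the quotient of $\Omega'$ by the same four identifications of triangles. By Lemmas~\ref{lem:switch} and~\ref{lem:zip}, the map
\[
\Sigma_6\to Q_6:=\Omega\cup_Z\bar\Omega'
\]
is a $\Delta$-equivalence. In $\bar\Omega'$ the path $I$ becomes a graph of girth $8$, in which every $A_r$ is still an induced path. So $\bar\Omega'$ is a flag simplicial complex. Both $\Omega$ and $\bar\Omega'$ are contractible, with contractible links.

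The map $Z\to\Omega$ is full, since $B$ is induced in $\Omega$ and each link of $Z$ goes isomorphically onto a subpath of a link of $B$. The map $Z\to\bar\Omega'$ is full, since $Z$ is induced in $\Omega'$ and the identifications create no new edges between vertices of a link of $Z$. The four pairs of residues form a forest. By Lemma~\ref{lem:amal}, $Q_6$ is an acyclic model of $\Sigma_6$.

Send $[w_0,w_1]$ to the edge $[0,1]=[60,61]$ of $Q_6$, and put
\[
(x_0,\dots,x_6)\mapsto(a,o_0,u,u',o_1,b,a).
\]
Here the first tetrahedron is $[a,o'_0]*[0,1]$, the next three lie in $\Omega$, and the last two are $[b,o'_{19}]*[60,61]$ and $[a,b]*[60,61]$.

We check that this map is full. In the link of $w_0$, the vertex $x_0$ belongs only to the piece contributed by the vertex $0$ of $\Omega'$. Among the $x_r$ it is adjacent there only to $x_1$. The vertices $x_5,x_6$ belong only to the piece contributed by $60$, where $(x_4,x_5,x_6)$ is an induced path. The path $(x_1,\dots,x_4)$ is induced in $\Omega$. The same argument applies to $w_1$, with $1$ and $61$. In the link of $x_r$, the vertices $x_{r-1},x_{r+1}$ are distinct and have the same colour, so they are not adjacent.

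Finally, the interior edges of $D_6$ go to
\[
[0,o_0],\quad[0,u],\quad[u,u'],\quad[1,u'],\quad[1,o_1],\quad[61,b].
\]
None of them is $ab$ or an interior edge of $B$, so none has been split. Taking the triangles in one fixed half of each double, we lift $D_6$ to $\Sigma_6$.

\emph{The case $\ell=2$.} Start with the double of the wheel $[w_0,w_1]*C_8$, where $C_8$ is a cycle with vertices $y_r$, $r\in\Z/8\Z$. The wheel is a model of its double. For $r=2,\dots,7$, apply \eqref{eq:graft} to the copy $[w_0,w_1]*(y_r,\dots,y_{r+6})$ of $\beta_6$. This merges $y_r$ with $y_{r-2}$.

These copies are full in the wheel, and remain full by Lemma~\ref{lem:amal}. Only boundary faces of the wheel are reglued. So the tetrahedra of one half of the double stay glued to each other, and each required strip is available among their boundary faces. After six steps we have a four-coloured sphere $\Sigma_2$ with four vertices and an acyclic model. The bipyramid $[w_0,w_1]*(y_0,y_1,y_2)$ gives the map from $\beta_2$.
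\end{proof}

\begin{proposition}\label{pr:merge}
Let $K$ be a model of $T$ in which every tetrahedron has six distinct edges. Let $\sigma,\sigma'$ be tetrahedra of $T$ forming a bipyramid with apexes $z,z'$. Suppose that $z$ is material and is not a vertex of $\sigma'$, and that the map of the bipyramid to $K$ does not extend to a $4$-simplex.

Then $\sigma\cup\sigma'$ can be replaced by a connected block with the same six outer faces, so that $z$ and $z'$ are merged and no vertex is created. The block contains $\sigma$ and $\sigma'$, and is four-coloured by the vertices of $\sigma$. The new triangulation has the model $K\cup_{\beta_2}Q_2$, with the same homology as $K$.
\end{proposition}
\begin{proof}
The bipyramid maps to $K$ injectively off its vertices. The map is full, since an edge between the apexes in a link would give a clique, hence a $4$-simplex. Apply \eqref{eq:graft}. The block consists of $\sigma$, $\sigma'$ and the sphere $\Sigma_2$ cut along $D_2$. It is connected because $D_2$ does not separate that sphere.
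\end{proof}

\section{Realization of homology groups}\label{sec:real}
\subsection{A move in the three-sphere}

\begin{lemma}\label{lem:sphere}
Let $L$ be a finite connected flag simplicial complex containing a triangle. There are triangulations $\Sigma,\Sigma'$ of $S^3$, the second obtained from the first by a $2$--$3$ move, with models $L*P$ and $L*P'$. Here $P$ is a path with at least three edges, and $P'$ is the cycle obtained by joining its ends. Every edge of either model comes from an edge of its triangulation.

Moreover, $\Sigma$ contains a ball $\Lambda$, possibly with identifications on its boundary, which meets all vertices and contains neither tetrahedron of the move.
\end{lemma}
\begin{proof}
Let $ww'w''$ be a triangle of $L$. Choose a path $A=(x_0,\dots,x_n)$ and a map $A\to L$ covering every edge, with $(x_0,x_1,x_2)\mapsto(w'',w,w')$. Let $P=(c_0,\dots,c_n)$, $p=c_0$ and $q=c_n$. Take the double of the ball $A*P$, and let $\Lambda$ be one half.

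For $s=1,\dots,n$ in turn, suppose that an earlier vertex $x_r$ has the same image as $x_s$. Then choose one such $r$, and switch $c_{s-1}c_sx_r$ and $c_{s-1}c_sx_s$ in the other half. These switches split different edges, so Lemma~\ref{lem:switch}(ii) applies to each.

We show that the resulting map to $L*P$ is a $\Delta$-equivalence. Let $h$ be a labelling of $A*P$. For an edge $cc'$ of $P$, the equality $h(cc'x_r)=h(cc'x_s)$ holds if and only if $h_c(x_r,x_s)$ is an identity. By applying $j$, this is also equivalent to $h_{c'}(x_r,x_s)$ being an identity. So the equality imposed by a switch propagates along all of $P$. Consequently $h$ descends to the join of $P$ with the $1$-skeleton of $L$.

For a triangle $vv'v''$ of $L$ we have $h_c(v,v')h_c(v',v'')=h_c(v,v'')$. By (L2), $h$ extends uniquely to $cvv'v''$, with $h(vv'v'')=h(vv'c)h(vcv'')$. The tetrahedra $vv'cc'$ and $vv''cc'$ show that this does not depend on $c$. The relation for a tetrahedron of $L$ follows from those for the tetrahedra in its cone with apex $c$. Thus $h$ extends uniquely to $L*P$.

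The boundary faces $qx_1x_2$, $px_1x_2$, $px_1x_0$ of $\Lambda$ form a strip. Along it, attach the double of the bipyramid $\{p,q\}*[w,w',w'']$ by Lemma~\ref{lem:zip}. The result is $\Sigma$. It has the same labellings as before, because this bipyramid lies in $L*P$ and its labellings are determined on the strip. Let $\Sigma'$ be obtained by the $2$--$3$ move in one half of the doubled bipyramid.

By (L2), the labellings of $\Sigma'$ are the labellings of $L*P$ that extend over the $4$-simplex $pqww'w''$. Any extension must have $h(wpq)=h_w(p,q)\in H$. Conversely, suppose that $h_v(p,q)\in H$, and that $vv'$ is an edge of $L$. Then (L2) extends $h$ over $vv'pq$ and gives $h(v'pq)=h_{v'}(p,q)\in H$. Since $L$ is connected, the formula $h(vpq)=h_v(p,q)$ extends $h$ uniquely to $L*P'$.

Both joins are flag. Their links are simply connected, each being the join of a connected complex with a non-empty one.
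\end{proof}

\subsection{Proof of Theorem~\ref{th:real}}
Choose a finite connected complex $L$ with $\tilde H_{n-2}(L)\simeq E_n$ for all $n$, for example a wedge of spheres and Moore spaces. After subdividing, and wedging with a triangle, it satisfies the hypotheses of Lemma~\ref{lem:sphere}. The join $L*P$ is contractible, and $\tilde H_*(L*P')\simeq E$.

Let $T_0$ be an ideal triangulation of $M$. If $X$ is infinite, an essential one exists by \cite{KSS}, and we take $T_0$ essential. We refer to this as the \emph{essential case}. There we maintain a \emph{marking}: an equivariant map from the vertices of the universal cover to $X$, which is the identity on ideal vertices and takes different values at the ends of each edge. A marking survives Proposition~\ref{pr:merge} if the two apexes have the same mark. An ideal triangulation with a marking is essential.

All the models below are amalgams, along maps injective off the vertices, of complexes whose simplices have distinct vertices. So their tetrahedra have six distinct edges, as Proposition~\ref{pr:merge} requires.

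\emph{Step 1: a triangulation with the homology of $\hat M$.}
We use the standard chromatic subdivision \cite{Ko,HKR}. Its vertices are the pairs $(v,\sigma)$, where $v$ is a corner of a simplex $\sigma$. A set of them spans a simplex if any two $(v,\sigma),(w,\tau)$ satisfy the following: $v\ne w$, one of $\sigma,\tau$ contains the other, and $v\in\tau$ implies $\sigma\subset\tau$. This is a subdivision, the mesh of its iterates tends to zero, and $(v,\sigma)\mapsto v$ is a map of complexes.

After one subdivision of $T_0$, every simplex has distinct vertices. After two, the complex is simplicial, and it is flag because the defining conditions are pairwise. Let $N$ be a sufficiently high iterate. It is its own model. In the essential case it is marked by the map $N\to T_0$.

Fix a corner $v$ of a tetrahedron of $T_0$. Each small tetrahedron inside it has exactly one vertex sent to $v$. On passing to an adjacent small tetrahedron, this vertex either stays or is replaced by the opposite apex. Hence we can choose bipyramids in $N$, each with both apexes sent to the same corner, whose pairs of apexes form a spanning forest with exactly one ideal vertex in each tree.

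These bipyramids can be made disjoint. Replace a tetrahedron by a chain of three copies, the first two glued along two faces and the last two along the other two faces. By (L2) this does not change the model. Repeating the operation on the two end copies, we arrange that the four outer faces lie on four different copies. Once this is done for every tetrahedron of $N$, the bipyramids over different triangles of $N$ have no tetrahedra in common.

Now apply Proposition~\ref{pr:merge} along the forest, starting at the ideal vertices. We obtain an ideal triangulation $T_1$ of $M$ with a finite three-dimensional model $K_1$ such that $\tilde H_*(K_1)\simeq\tilde H_*(\hat M)$.

\emph{Step 2: attaching the sphere.}
A \emph{domain} is a finite connected subgraph of the dual graph of the universal cover which projects injectively to the quotient. If $N$ is fine enough, the tetrahedra of $N$ meeting a given ball in the interior of $M$, together with their neighbours, lie in a slightly larger ball. The tetrahedra of $T_1$ that replace those meeting the given ball therefore form a domain. In the essential case $X$ is infinite, so we can choose the ball in advance so that this domain carries as many different marks as we wish.

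Choose a face $t_0$ of a tetrahedron of the domain which is not dual to an edge of the domain. Switch it with a boundary face of $\Lambda\subset\Sigma$, in such a way that $\Lambda$ becomes adjacent to that tetrahedron, and add $\Lambda$ to the domain. Do the same with $\Sigma'$. We get two triangulations of $M$, related by a $2$--$3$ move outside the domain. By Lemmas~\ref{lem:switch} and~\ref{lem:amal}, they have models
\[
K_1\cup_{t_0}(L*P),\qquad K_1\cup_{t_0}(L*P'),
\]
with reduced homology $\tilde H_*(\hat M)$ and $\tilde H_*(\hat M)\oplus E$. In the essential case, give the new material vertices pairwise different marks which occur in the domain but not on $t_0$.

\emph{Step 3: removing the remaining material vertices.}
We treat these one at a time, by the same operations in both triangulations. Let $z$ be such a vertex. In the essential case, call a tetrahedron of the domain a \emph{target} if it has an ideal vertex with the same mark as $z$. Otherwise, fix once and for all a tetrahedron $\tau$ of $K_1$ lying under the domain, and let the targets be the tetrahedra of the domain over $\tau$.

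Take a shortest path $\sigma_0,\dots,\sigma_r$ in the domain from a tetrahedron containing $z$ to a target. Then $r\ge1$, and only $\sigma_0$ contains $z$. The apex $x$ of $\sigma_r$ opposite $\sigma_{r-1}$ is ideal. In the essential case it has the mark of $z$.

For $0<s<r$, perform a $1$--$4$ move in $\sigma_s$, with new vertex $y_s$. By (L1) and (L2), this amalgamates the model with the $4$-simplex $y_s*\sigma_s$ along $\sigma_s$. By Lemma~\ref{lem:amal} the homology is unchanged. In the essential case we give $y_s$ the mark of $z$, which does not occur on $\sigma_s$. Consecutive vertices of the sequence
\[
z,\ y_1,\ \dots,\ y_{r-1},\ x
\]
are now the apexes of $r$ bipyramids without common tetrahedra.

None of these bipyramids extends to a $4$-simplex of the model. In the essential case, the models lift to the universal cover along with the triangulations, and all their edges come from edges of the triangulations. So no edge joins two apexes, which have equal marks. In the other case, $\tau$ lies in no $4$-simplex, and the only $4$-simplex at $y_s$ is $y_s*\sigma_s$, which contains neither $z$ nor $y_{s\pm1}$.

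Apply Proposition~\ref{pr:merge} to the bipyramids, starting at $x$. This creates no $4$-simplices, and it merges all the $y_s$ and $z$ with $x$. Replace the affected tetrahedra of the domain by the new ones. The result is again a domain, containing the remaining material vertices and targets for them. The tetrahedra of the $2$--$3$ move are not affected.

After finitely many repetitions we have ideal triangulations $T,T'$ related by a $2$--$3$ move, with finite models of the required homology. They are essential in the essential case. By Proposition~\ref{pr:flag}, the vertex groups are the fundamental groups of the links of the models, hence those of the components of $\partial M$. This proves Theorem~\ref{th:real}. Together with Proposition~\ref{pr:ess}, it proves Theorem~\ref{th:class}.\qed

\section{Conclusion}\label{sec:concl}
For essential triangulations of a cusped hyperbolic manifold, the homology of $G_T$ is an invariant in degrees at most two. In higher degrees it always contains the homology of $\hat M$ as a direct summand, and is otherwise an arbitrary finitely generated graded group.

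Our results also bear on the vertex group of $G_T$. It was proposed as a knot invariant in \cite[Section~8]{K}, where its value for satellite knots is left as a question.

\begin{corollary}
Every knot complement has an ideal triangulation with vertex group $\Z^2$. For a non-trivial knot which is not a torus knot, a cable knot or a composite knot, every essential ideal triangulation has vertex group $\Z^2$.
\end{corollary}
\begin{proof}
The first statement is part of Theorem~\ref{th:real}. For the knots in the second statement, the peripheral subgroup is malnormal by a theorem of de la Harpe and Weber \cite{HW}. So Proposition~\ref{pr:ess} gives a model, and Proposition~\ref{pr:flag} gives its vertex group.
\end{proof}

The two-tetrahedron triangulation of the trefoil complement has vertex group $\Z$ by \cite[Section~6]{K}. Thus the vertex group also depends on the triangulation in general. For satellites other than cables and composite knots, it is well defined and equal to $\Z^2$ once one restricts to essential triangulations.

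We have not determined which groups $E$ arise from geometric triangulations. Theorem~\ref{th:geom} shows only that $E$ need not vanish and can change under a single move. Nor have we classified the homology for inessential triangulations, or for non-hyperbolic manifolds. There the vertex groups can collapse, and groups outside the list of Theorem~\ref{th:real} occur, as the torus knot computations of \cite{K} show.

\end{document}
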